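\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newcommand{\mc}{\mathcal}

\title{Large Independent Sets in Flag Spheres by Coning Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Shah's theorem that, for every $d\geq4$, an independent set can contain
almost all vertices of a flag $(d-1)$-sphere. The proof starts from a bipartite graph and uses no
operation other than coning. Like the argument of De Loera, Fang, Lu, Wei and Zheng, it leaves only
$O(N^{1/2})$ of the $N$ vertices outside the independent set. By a separate construction we lower
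this to $O(N^{1/3})$ for $d\geq7$, which is optimal when $d=7$.
\end{abstract}

\section{Introduction}

A simplicial complex $\mc K$ is called \emph{flag} if each clique of its graph $G(\mc K)$ is a
face. We are interested in how the \emph{independence number} $\alpha(G(\mc K))$, the largest number
of pairwise nonadjacent vertices, compares with the total number $f_0(\mc K)$ of vertices when
$\mc K$ is a flag sphere.

Chudnovsky and Nevo \cite[Conjecture~4.1]{CN} proposed the bound
\begin{equation}\label{eq:conj}
\alpha(G(\mc K))\leq\lfloor f_0(\mc K)/2\rfloor-(d-2)
\end{equation}
for flag $(d-1)$-spheres, and verified it for $d=2,3$. Shah \cite[Theorem~1.2]{Shah} showed that it
is far from true for larger $d$.

\begin{thm}[Shah]\label{thm:main}
For each $d\geq2$ there are a constant $C=C(d)>0$ and flag $(d-1)$-spheres $\mc K_n$, with
$f_0(\mc K_n)\to\infty$, such that
\[
\alpha(G(\mc K_n))\geq f_0(\mc K_n)-\frac{Cf_0(\mc K_n)}{(\log f_0(\mc K_n))^{\lfloor d/2\rfloor-1}}
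\]
once $n$ is large enough. In particular, $\alpha(G(\mc K_n))/f_0(\mc K_n)\to1$ if $d\geq4$.
\end{thm}

Two earlier proofs are known to us. Shah cones the facets of a neighborly cubical sphere and takes
the cone points as the independent set. This requires the existence of such spheres, the cubical
Dehn--Sommerville relations, an embedding into a cube, and staircase triangulations. De Loera,
Fang, Lu, Wei and Zheng \cite[Section~4.1]{DFLWZ} found a much shorter argument, with the better
error term $4\sqrt{f_0}+O(1)$. They perform stellar subdivisions at many edges of a join of two
cycles, chosen so that the subdivisions do not interfere with each other, and quote the fact that
edge subdivisions preserve flagness \cite{LN}.

In this paper we prove Theorem~\ref{thm:main}, with that better error term, without cubical
spheres, joins of cycles or edge subdivisions. Take $n$ discs in $\mathbb S^3$ that share their
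boundary, like the pages of a book, and cut each of them into $n$ quadrilaterals around its center.
Since the boundary is shared, these $n^2$ quadrilaterals have only $3n$ vertices. Now cone the
quadrilaterals, and then the $n$ gaps between the pages. No face is ever removed, so flagness comes
down to the fact that a bipartite graph has no triangles, and the cone points of the quadrilaterals
are independent by construction.

The idea of using cone points of cells as the independent set of a flag sphere is Shah's. The book
is the standard open book decomposition of $\mathbb S^3$, and stacking copies of a surface to obtain
many $2$-cells on few vertices is a device from the fat spheres of Eppstein, Kuperberg and Ziegler
\cite{EKZ}. The spheres we obtain turn out to be isomorphic to those of \cite{DFLWZ} (see
Remark~\ref{rem:same}), so our contribution to Theorem~\ref{thm:main} is the proof, not the examples
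or the bound.

For $d\geq6$, it is left open in \cite{DFLWZ} whether the square root can be improved. Our second
result, which plays no part in the proof of Theorem~\ref{thm:main}, shows that it can when
$d\geq7$.

\begin{thm}\label{thm:cube}
For all $d\geq7$ and $n\geq2$, some flag $(d-1)$-sphere with $n^3+9n+2d-12$ vertices has an
independent set of size $n^3$.
\end{thm}

Here the error term is $9f_0^{1/3}+O(1)$. For $d=7$ this order is best possible: by
\cite[Theorem~1.2]{DFLWZ}, an independent set in a simplicial $6$-sphere with $N$ vertices misses
$\Omega(N^{1/3})$ of them.

\textbf{Organization of the paper.} Section~\ref{sec:bg} recalls coning. In Section~\ref{sec:book}
we build the $3$-dimensional example, from which Theorem~\ref{thm:main} follows in
Section~\ref{sec:main}. Section~\ref{sec:cube} proves Theorem~\ref{thm:cube}.

\section{Background}\label{sec:bg}

\subsection{Simplicial Complexes}

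By a \emph{$k$-sphere} we mean a simplicial complex that triangulates $\mathbb S^k$. A subcomplex
$\mc L$ of $\mc K$ is \emph{induced} if it contains every face of $\mc K$ whose vertices all belong
to $\mc L$. To \emph{cone} $\mc L$ is to add to $\mc K$ a new vertex $v$, the \emph{cone point},
along with the faces $F\cup\{v\}$ for $F\in\mc L$. This creates no face on the old vertices, so
induced subcomplexes stay induced and independent sets stay independent.

A ball is a cone over its boundary. Thus coning extends any triangulation of the boundary of a ball
to the whole ball, at the cost of one vertex. Coning the same $k$-sphere twice gives a
$(k+1)$-sphere, its \emph{suspension}.

\subsection{Flag Complexes}

We need only the following observation, which is also used in \cite{Shah}.

\begin{lemma}\label{lem:cone}
Coning an induced subcomplex $\mc L$ of a flag complex $\mc K$ yields a flag complex.
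\end{lemma}

\begin{proof}
A clique that avoids the cone point $v$ is a face of $\mc K$. If a clique contains $v$, then its
other vertices lie in $\mc L$ and form a face of $\mc K$, hence a face of $\mc L$.
\end{proof}

\section{Flag Triangulation of the 3-Sphere}\label{sec:book}

Fix $n\geq3$, and view $\mathbb S^3$ as the unit sphere in $\mathbb R^2\times\mathbb R^2$. Cut the
second factor into $n$ sectors by $n$ rays from the origin. The sets
$\mathbb S^3\cap(\mathbb R^2\times\text{ray})$ are discs, the \emph{pages}, which meet only in their
common boundary circle $R$. The sets $\mathbb S^3\cap(\mathbb R^2\times\text{sector})$ are the
\emph{chambers}. Each chamber is bounded by two pages and is a $3$-ball, since opening its sector to
a half-plane turns it into a hemisphere.

Make $R$ a cycle with $2n$ vertices, colored alternately black and white. In each page, join the
center to the $n$ black vertices. This draws a graph $H$ with $3n$ vertices, which cuts each page
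into $n$ quadrilaterals; see Figure~\ref{fig:book}. Cone the boundary of every quadrilateral, and
then the boundary of every chamber. The first round triangulates the pages and the second the
chambers, so the result is a $3$-sphere $\mc B_n$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[line join=bevel]
\begin{scope}
\foreach \t in {90,162,234,306,378}{
  \draw[blue!60] ({\t+36}:1) -- (0,0);
  \draw[blue!60] ({\t+36}:1) -- (\t:1.7);
  \draw[blue!60] ({\t+36}:1) -- ({\t+36}:1.7);
  \draw[blue!60] ({\t+36}:1) -- ({\t+72}:1.7);
  \draw[very thick] (0,0) -- (\t:1.7) -- ({\t+36}:1.7) -- ({\t+72}:1.7);
}
\foreach \t in {90,162,234,306,378}{
  \fill (\t:1.7) circle (2.8pt);
  \draw[fill=white] ({\t+36}:1.7) circle (2.8pt);
  \fill[blue] ({\t+36}:1) circle (2.2pt);
}
\draw[fill=gray!50] (0,0) circle (2.8pt);
\end{scope}
\begin{scope}[xshift=6.5cm]
\foreach \h in {-1.8,-0.9,0,0.9,1.8}{
  \draw[thick] (-1.8,0) .. controls (-1.1,\h) and (1.1,\h) .. (1.8,0);
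}
\foreach \y in {-1.01,-0.34,0.34,1.01,1.7}{
  \node at (0,\y) {$\times$};
}
\fill (-1.8,0) circle (2pt);
\fill (1.8,0) circle (2pt);
\node[left] at (-1.8,0) {$R$};
\node[right] at (1.8,0) {$R$};
\end{scope}
\end{tikzpicture}
\caption{The case $n=5$. Left: one page, with $H$ in bold and the cones over the quadrilaterals in
blue. Right: a schematic cross-section of the pages, with the cone points of the chambers marked.}
\label{fig:book}
\end{figure}

\begin{prop}\label{prop:book}
The $3$-sphere $\mc B_n$ is flag. It has $n^2+4n$ vertices and an independent set of size $n^2$.
\end{prop}

\begin{proof}
Every edge of $H$ has exactly one black end, so $H$ has no triangles. Hence $H$ is a flag complex
and its $4$-cycles are induced. By Lemma~\ref{lem:cone}, the first round of coning gives a flag
complex. In this complex the union of two pages is induced, because any face outside that union
contains an interior vertex of a third page. By Lemma~\ref{lem:cone} again, $\mc B_n$ is flag.

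The two rounds add $n^2$ and $n$ vertices to the $3n$ vertices of $H$. In the first round only
subcomplexes of $H$ are coned, so its $n^2$ cone points are pairwise nonadjacent.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We take $C=1$. For $d=2,3$ the right-hand side of the inequality is zero, and polygons and their
suspensions will do.

For $d\geq4$, let $\mc K_n$ be $\mc B_n$ suspended $d-4$ times. By Proposition~\ref{prop:book} and
Lemma~\ref{lem:cone}, it is a flag $(d-1)$-sphere with $N=n^2+4n+2(d-4)$ vertices, $n^2$ of which
form an independent set. Therefore
\[
N-\alpha(G(\mc K_n))\leq4\sqrt N+2(d-4)\leq\frac{N}{(\log N)^{\lfloor d/2\rfloor-1}}
\]
for large $n$, since every power of $\log N$ is $o(\sqrt N)$. Dividing by $N$ gives the limit.
\end{proof}

\begin{rem}\label{rem:same}
The centers of the pages and the cone points of the chambers alternate along a second $2n$-cycle
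$R'$. Comparing graphs, one sees that $\mc B_n$ is the join of $R$ and $R'$ subdivided at every edge
from a white vertex to a center. Thus $\mc K_n$ is the sphere $\Gamma_{d,\,4n+2(d-4)}$ of
\cite[Definition~4.1]{DFLWZ}.
\end{rem}

\section{Proof of Theorem~\ref{thm:cube}}\label{sec:cube}

We first describe a triangulation $\mc T$ of a tetrahedron $pabc$. Let $a',b',c'$ be the midpoints
of $pa,pb,pc$. Cutting off the tetrahedron $pa'b'c'$ leaves a convex polytope with two triangular and
three quadrilateral sides. Split the latter along the diagonals $a'b$, $b'c$ and $c'a$; this is the
cyclic pattern of Sch\"onhardt's polyhedron \cite{Sch}. The boundary of the polytope is now
combinatorially that of an octahedron, with opposite pairs $ab'$, $bc'$, $ca'$, and so it is flag.
Cone it from an interior point $w_{abc}$, and cone the triangle $a'b'c'$ from $p$. The resulting
triangulation $\mc T$ is flag by Lemma~\ref{lem:cone}.

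\begin{proof}[Proof of Theorem~\ref{thm:cube}]
By taking suspensions, we may assume that $d=7$. Let $R_1,R_2,R_3$ be disjoint $2n$-cycles, each
colored alternately black and white. Their join, whose faces are the unions of one (possibly empty)
face from each cycle, is a flag $5$-sphere. Let $\mc J$ be its suspension, a flag $6$-sphere, and
let $p$ be one of the two cone points.

Let $\mc Y$ be the subcomplex of $\mc J$ induced on $p$ and the white vertices. Its facets are the
$n^3$ tetrahedra $pabc$, where $a\in R_1$, $b\in R_2$ and $c\in R_3$ are white. Subdivide each of
them as $\mc T$. The way a proper face of $pabc$ is subdivided depends only on that face, so these
subdivisions fit together. For any face $F$ of $\mc J$, the vertices of $F$ in $\mc Y$ form a face
$F_0$ of $\mc Y$. Let $\mc L_F$ be the subdivision of $F$ obtained by joining the subdivided $F_0$
with the simplex $F\setminus F_0$. Together the complexes $\mc L_F$ form a linear subdivision
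$\mc L$ of $\mc J$. Thus $\mc L$ is a $6$-sphere, and it has $(6n+2)+3n+n^3$ vertices.

By convexity, a face of $\mc L$ whose vertices lie in the simplex $F$ is contained in $F$. Hence
each $\mc L_F$ is an induced subcomplex of $\mc L$. In particular, $\mc L_{F_0}$ is an induced
subcomplex of a copy of $\mc T$, and so it is flag. As $\mc L_F$ is an iterated cone over
$\mc L_{F_0}$, it is flag too.

Call the smallest simplex of $\mc J$ containing a vertex of $\mc L$ the \emph{carrier} of that
vertex. The carriers of two adjacent vertices lie in a common face of $\mc J$. So if $A$ is a clique
of $G(\mc L)$, the union of the carriers of its vertices is a clique of $G(\mc J)$, and hence a face
$F$ of $\mc J$. Since $\mc L_F$ is induced and flag, $A$ is one of its faces. This proves that
$\mc L$ is flag.

Finally, $w_{abc}$ has carrier $pabc$, and a face of $\mc J$ contains at most one white vertex of
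each cycle. Hence the $n^3$ vertices $w_{abc}$ are pairwise nonadjacent.
\end{proof}

We do not know whether the square root can be improved when $d=6$.

\begin{thebibliography}{DFLWZ26}

\bibitem[CN23]{CN}
M.~Chudnovsky and E.~Nevo.
Stable sets in flag spheres.
\emph{European J. Combin.}, 110:103699, 2023.

\bibitem[DFLWZ26]{DFLWZ}
J.~A. De~Loera, E.~X. Fang, J.~Lu, T.~Wei, and H.~Zheng.
Sharp bounds on the independence number of simplicial spheres.
arXiv:2608.05568, 2026.

\bibitem[EKZ03]{EKZ}
D.~Eppstein, G.~Kuperberg, and G.~M. Ziegler.
Fat 4-polytopes and fatter 3-spheres.
In \emph{Discrete Geometry}, Marcel Dekker, 2003. arXiv:math/0204007.

\bibitem[LN16]{LN}
F.~H. Lutz and E.~Nevo.
Stellar theory for flag complexes.
\emph{Math. Scand.}, 118:70--82, 2016.

\bibitem[Sch28]{Sch}
E.~Sch\"onhardt.
\"Uber die Zerlegung von Dreieckspolyedern in Tetraeder.
\emph{Math. Ann.}, 98:309--312, 1928.

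\bibitem[Sha26]{Shah}
V.~Shah.
Large independent sets in flag spheres.
arXiv:2606.16109, 2026.

\end{thebibliography}
\end{document}
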